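# Exact meshes and subquadratic persistent homology for chromatic point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent homology of a labelled point cloud is usually computed by reducing the boundary matrix of a filtered chromatic Delaunay triangulation. We show that the same information is carried, without approximation, by a well-shaped mesh of the ambient space. The size of the mesh is near-linear in the total size $N$ of the ordinary Delaunay mosaics of the unions of colour classes, and the mesh has small separators for every point cloud. It follows that all six chromatic persistence diagrams can be computed exactly in time $\tilde O(N^{1.915})$ in $\mathbb R^3$, and in time $\tilde O(n^{1.686})$ for $n$ points in the plane. To our knowledge, no subquadratic algorithm was known even for the ordinary alpha filtration in $\mathbb R^3$. For two nested planar point clouds, every diagram except the relative diagram in degree one takes near-linear time. We show that an exponent below $3/2$ for this exception, or for alpha filtrations in $\mathbb R^3$, would give a subcubic algorithm for detecting 4-cliques.

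## 1 Introduction

### 1.1 Motivation

A basic computation in topological data analysis takes a finite set $X\subset\mathbb R^d$ and returns the barcode of its *offset filtration* $\mathcal O_\bullet(X)$, where $\mathcal O_r(X)$ is the union of the closed balls of radius $r$ centred on $X$. In low dimensions one filters the Delaunay triangulation and reduces its boundary matrix. This goes back to the work of Edelsbrunner, Letscher, and Zomorodian on alpha filtrations in $\mathbb R^3$ [ELZ02]. Their algorithm is cubic in the number of simplices, and it was later improved to matrix multiplication time [MMS11]. Neither bound uses the geometry of the points.

In spatial biology and related fields, the points also carry a colouring $\mu:X\to\{0,\dots,s\}$. The object of interest is then the whole diagram of spaces $\mathcal O_r(X_I)$, where $X_I=\mu^{-1}(I)$ for a set of colours $I$. Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian [Mon+22] model this diagram by the chromatic alpha filtration. They summarize an inclusion of filtrations by a *six-pack* of barcodes: domain, codomain, kernel, image, cokernel, and relative.

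Natarajan, Chaplin, Brown, and Jimenez [NCBJ24] set out to make this computation cheaper. Their chromatic Delaunay–Čech filtration has the correct persistent homology and simpler filtration values. Their chromatic Delaunay–Rips filtration is faster still, but it is approximate and only locally stable. Two costs remain in both constructions:

1. The chromatic Delaunay triangulation $\operatorname{Del}(X,\mu)$ can be much larger than the ordinary one. It can have quadratic size for two colours in the plane.
2. Its boundary matrix must still be reduced, and the worst-case bounds for this step are more than quadratic in the size of the triangulation.

This paper asks how fast the exact barcodes can be computed from the point cloud itself.

### 1.2 Contributions

Fix $d\ge2$ and $s\ge 0$. Let $X\subset\{0,\dots,2^L\}^d$ be a coloured set of $n$ points, not necessarily in general position, and put
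$$N=\sum_{\emptyset\ne I\subset\{0,\dots,s\}}\#\{\text{cells of the ordinary Delaunay mosaic of }X_I\}.$$
Then $n\le N=O(n^{\lceil d/2\rceil})$ by the upper bound theorem [Sei95]. In particular, $N=O(n)$ in the plane. In general position we also have $N=O(|\operatorname{Del}(X,\mu)|)$, because each $\operatorname{Del}(X_I)$ is a subcomplex of $\operatorname{Del}(X,\mu)$. The notation $\tilde O$ hides factors polynomial in the bit length $L$, which include powers of $\log n$.

Our main structural result replaces the chromatic triangulation by a mesh in $\mathbb R^d$. The *width* of a complex is the pathwidth of its Hasse diagram (Section 2.3).

**Theorem A.** *There are a triangulation $T$ of $[0,2^L]^d$ and full subcomplexes $T_r(I)$, increasing in $r$ and $I$, with the following properties.*

1. *The diagrams $(I,r)\mapsto T_r(I)$ and $(I,r)\mapsto\mathcal O_r(X_I)$ are connected by a zigzag of natural homotopy equivalences.*
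2. *$T$ has $m=O(NL)$ simplices and bounded vertex degrees. Up to translation and scaling, its simplices have boundedly many shapes.*
3. *$T$ has width $O(m^{1-1/d})$.*

*These data, with an ordering attaining the width bound, can be computed in time $\tilde O(Nn^{1-1/\lceil d/2\rceil})$.*

Nothing is assumed about the distribution of the points. Delaunay triangulations in $\mathbb R^3$ can have arbitrarily thin simplices and can contain every possible edge, so geometric separator theorems do not apply to them. Theorem A shows that their filtrations are nevertheless equivalent to filtrations of meshes to which those theorems do apply.

The proof samples a smoothed squared distance function $g$. Its gradient is $4$-Lipschitz, and $|\nabla g(q)|$ is exactly four times the distance from $q$ to the circumcentre of some Delaunay cell. On a quadtree graded towards these circumcentres, $g$ is therefore nearly linear in all but the smallest boxes. Its gradient flow then removes the sampling error.

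Let $\omega>2$ be an exponent for matrix multiplication; we may take $\omega=2.372$ [ADW+25]. The next result covers the $\Gamma$-subfiltrations of the chromatic alpha filtration (Section 2.2). These include the subfiltration on any set of colours and the $k$-chromatic subfiltrations.

**Theorem B.** *Over any fixed finite field, the following can be computed exactly.*

1. *The six-pack of any inclusion of $\Gamma$-subfiltrations, in time*
$$\tilde O\big(N^{\omega-(\omega-1)/d}\big).$$
*This is $\tilde O(n^{1.686})$ for $d=2$ and $\tilde O(N^{1.915})$ for $d=3$.*
2. *For $d=2$ and $I\subset J$, all barcodes in the six-pack of $\mathcal O_\bullet(X_I)\subset\mathcal O_\bullet(X_J)$ except the relative barcode in degree one, in time $\tilde O(n)$.*

The exponent does not depend on the number of colours. Taking $s=0$ gives a subquadratic algorithm for the alpha filtration of an arbitrary point cloud in $\mathbb R^3$. Our last result gives evidence that the exception in (2) is necessary.

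**Theorem C.** *Let $\gamma\ge1$. Suppose that one of the following can be computed over $\mathbb F_2$ in time $\tilde O(n^\gamma)$:*

1. *the degree-one relative barcode of a bi-coloured set of $n$ points in $\mathbb R^2$;*
2. *the degree-one barcode of a monochromatic set of $n$ points in $\mathbb R^3$ with $O(n)$ Delaunay cells.*

*Then a randomized algorithm detects a 4-clique in a graph on $k$ vertices in time $k^{2\gamma}(\log k)^{O(1)}$.*

The classical exponent for 4-clique detection lies between $3$ and $\omega+1$ [EG04, DMVX24]. If this problem requires essentially cubic time, then the optimal exponent for the planar six-pack lies between $3/2$ and $(\omega+1)/2$. Theorem C is a reduction and gives no unconditional lower bound. Related hardness hypotheses have recently been refuted [Fis26].

We construct the mesh in Section 3, develop the linear algebra in Section 4, and build the hard instances in Section 5. The main theorems are proved in Section 6.

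### 1.3 Related Work

Chromatic Delaunay triangulations were introduced in [RB23] for two colours and in [Bis+22] in general. The latter paper bounds their expected size for random colourings. The collapses in [NCBJ24] extend those of Bauer and Edelsbrunner [BE17]. Kernel, image, and cokernel persistence are due to Cohen-Steiner, Edelsbrunner, Harer, and Morozov [CEHM09].

The closest earlier work concerns approximation. Hudson, Miller, Oudot, and Sheehy [HMOS10] approximate the offset filtration on a well-shaped mesh. Kerber, Sheehy, and Skraba [KSS16] use separators of such meshes to accelerate an output-sensitive algorithm, whose cost grows with the number of bars reported. Theorem A provides an exact mesh, simultaneously for all sets of colours, and Theorem B recovers every bar.

The function $g$ is not new. Its level sets are Edelsbrunner's skin surfaces [Ede99]. Lemmas 3.1 and 3.2 are versions of curvature properties that Cheng, Dey, Edelsbrunner, and Sullivan used to triangulate these surfaces [CDES01], and the homotopy type in Lemma 3.3 goes back to [Ede99]. Subdividing until a gradient is nearly constant is a standard way to mesh a level set [PV04]. Our contribution is to apply these ideas to all levels and colours at once, with a size bound in terms of $N$.

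The linear algebra in Section 4 is auxiliary. It combines trellis representations of matroids [Kas08] with the contraction and deletion scheme of Eppstein's offline spanning tree algorithm [Epp94].

Dey [Dey19] computes persistence in $\mathbb R^3$ in near-linear time for height functions. Edelsbrunner and Parsa [EP14] reduce matrix rank to Betti numbers of simplicial complexes, and Kolbe and Mayr [KM26] extend this to approximate barcodes of finite metric spaces. Our reduction stays in dimensions two and three, and encodes a whole sequence of rank computations in one barcode. It is similar in spirit to the conversion of zigzag persistence into ordinary persistence in [DH22].

## 2 Preliminaries

In this section we fix conventions and state the external results that we use.

### 2.1 Notation

Implicit constants may depend on $d$, $s$, and the coefficient field $\mathbb F$. Kernels and images of matrices with $O(k)$ rows and columns can be computed in $O(k^\omega)$ operations. Algorithms store squared radii, which are rational numbers.

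For a non-empty finite set $P\subset\mathbb R^d$, let $\operatorname{NN}_P(x)$ be the set of points of $P$ nearest to $x$. Sets of this form are the *Delaunay cells* of $P$; they are the vertex sets of the cells of the Delaunay mosaic. The *centre* $z_\sigma$ of a Delaunay cell $\sigma$ is the unique point of $\operatorname{Aff}(\sigma)$ equidistant from the points of $\sigma$. We write $R_\sigma$ for that distance.

Put $D=4(d\,4^L)^d$, and let $\mathcal V$ be the set of non-negative rationals with denominator at most $D$. Distinct elements of $\mathcal V$ differ by at least $D^{-2}$.

If $p_0,\dots,p_k\in X$ are affinely independent, their squared circumradius is $\frac14u^TG^{-1}u$, where $G$ is the Gram matrix of the vectors $p_i-p_0$ and $u$ is its diagonal. Since $4\det G\le D$, this number lies in $\mathcal V$. Hence $\mathcal V$ contains every $R_\sigma^2$, as well as the squared radius of the smallest enclosing ball of every subset of $X$.

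Two diagrams of spaces are *equivalent* if they are connected by a zigzag of natural transformations whose components are homotopy equivalences. We use the functorial nerve theorem for closed convex covers [BKRR23]. We also use the following case of Smale's mapping theorem [Sma57]: a continuous surjection between compact triangulable spaces, whose fibres are homeomorphic to convex sets, is a homotopy equivalence.

### 2.2 Chromatic Filtrations and the Six-Pack

The chromatic alpha complex $\mathcal A_r(X,\mu)$ is the nerve of the balls of radius $r$ around the points of $X$, each clipped to the Voronoi domain of its centre within its own colour class. By the nerve theorem, the diagram $(I,r)\mapsto\mathcal A_r(X_I,\mu)$ is equivalent to $(I,r)\mapsto\mathcal O_r(X_I)$. Here and below, $I$ is non-empty.

For a simplicial complex $\Gamma$ on the colours, the *$\Gamma$-subfiltration* is
$$\mathcal A_r(\Gamma)=\bigcup_{I\in\Gamma}\mathcal A_r(X_I,\mu).$$
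The *six-pack* of an inclusion $K'_\bullet\subset K_\bullet$ consists of the barcodes of $H_*(K'_\bullet)$, $H_*(K_\bullet)$, and $H_*(K_\bullet,K'_\bullet)$, and those of the kernel, image, and cokernel of $H_*(K'_\bullet)\to H_*(K_\bullet)$.

**Lemma 2.1.** *Let $T_r(I)$ be a diagram of subcomplexes of $T$ that is equivalent to $\mathcal O_r(X_I)$. Let $\operatorname{sd}\Delta^s$ be the barycentric subdivision of the simplex on the colours, and define*
$$\widehat T_r(\Gamma)=\bigcup_{I_0\subsetneq\dots\subsetneq I_k\in\Gamma}T_r(I_0)\times[I_0,\dots,I_k]\ \subset\ T\times\operatorname{sd}\Delta^s .$$
*For $\Gamma'\subset\Gamma$, the inclusions $\widehat T_\bullet(\Gamma')\subset\widehat T_\bullet(\Gamma)$ and $\mathcal A_\bullet(\Gamma')\subset\mathcal A_\bullet(\Gamma)$ have the same six-pack.*

*Proof.* The space $\widehat T_r(\Gamma)$ is the homotopy colimit of $T_r(I)$ over the face poset of $\Gamma$. Homotopy colimits preserve pointwise homotopy equivalences [WZŽ99], so we may replace $T_r(I)$ by $\mathcal A_r(X_I,\mu)$.

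The new homotopy colimit projects onto $\mathcal A_r(\Gamma)$. Over the interior of a simplex $\sigma$, the fibre is the order complex of $\{I\in\Gamma\mid\mu(\sigma)\subset I\}$, which is a cone. The projection is a homotopy equivalence by the Projection Lemma [WZŽ99]. All these maps are natural in $r$ and $\Gamma$, and the five lemma handles relative homology. ∎

### 2.3 Width and Separators

An ordering of the vertices of a graph has *width at most $w$* if every initial segment has at most $w$ vertices with a neighbour outside it. The least possible width is the pathwidth. For a regular cell complex, we apply this definition to the Hasse diagram, which joins each cell to its facets.

**Theorem 2.2** (Separator Theorem [MTTV97, EMT95]). *Suppose $m$ balls in $\mathbb R^d$ cover each point $O(1)$ times. In linear time one can find $O(m^{1-1/d})$ of them and split the rest into two groups, so that no ball in one group meets a ball in the other. Each group has at most $cm$ balls, where $c=c(d)<1$.*

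**Corollary 2.3.** *The intersection graph of these balls has an ordering of width $O(m^{1-1/d})$, computable in $O(m\log m)$ operations.*

*Proof.* List the separator, then the first group, then the second, ordering each group recursively. A ball with a neighbour beyond a given cut belongs to the separator of a recursive call whose output straddles that cut. These calls are nested, so their separator sizes are bounded by a geometric series. ∎

## 3 Sampling the Smoothed Distance Function

The goal of this section is to construct the mesh and show that interpolating on it does not change the relevant sublevel sets. Throughout, $\Omega=[0,2^L]^d$.

### 3.1 The Smoothed Distance Function

Fix a non-empty subset $P\subset X$, and let $\Delta^P$ be the simplex of probability vectors on $P$. For $\lambda\in\Delta^P$ put
$$\bar\lambda=\sum_p\lambda_pp,\qquad \operatorname{Var}\lambda=\sum_p\lambda_p|p-\bar\lambda|^2,\qquad \Phi_c(q,\lambda)=c\,|q-\bar\lambda|^2+\operatorname{Var}\lambda .$$
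Since $\Phi_1(q,\lambda)=\sum_p\lambda_p|q-p|^2$, its minimum over $\lambda$ is the squared distance from $q$ to $P$. We define
$$g_P(q)=\min_{\lambda\in\Delta^P}\Phi_2(q,\lambda).$$
Enlarging $P$ can only decrease $g_P$. In this subsection we write $g=g_P$.

**Lemma 3.1.** *For each $q\in\mathbb R^d$ there is a unique pair $(x,y)$ with $x+y=2q$ and $y\in\operatorname{Conv}\operatorname{NN}_P(x)$. The minimizers of $\Phi_2(q,\cdot)$ are the vectors supported on $\operatorname{NN}_P(x)$ with mean $y$. The function $g$ is differentiable, its gradient is*
$$\nabla g(q)=4(q-y)=2(x-y),$$
*and this gradient is $4$-Lipschitz.*

*Proof.* Expanding gives
$$\Phi_2(q,\lambda)=2|q|^2-4\langle q,\bar\lambda\rangle+|\bar\lambda|^2+\sum_p\lambda_p|p|^2,$$
which is convex in $\lambda$. With $x=2q-\bar\lambda$, its derivative in $\lambda_p$ is $|x-p|^2-|x|^2$. Thus $\lambda$ is a minimizer exactly when it is supported on $\operatorname{NN}_P(x)$. In particular, a pair $(x,y)$ exists.

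Let $(x',y')$ be a pair for $q'$. For $p\in\operatorname{NN}_P(x)$ and $p'\in\operatorname{NN}_P(x')$, adding the two nearest-point inequalities gives $\langle x-x',p-p'\rangle\ge0$. Averaging gives $\langle x-x',y-y'\rangle\ge0$. Therefore
$$|(x-y)-(x'-y')|\le|(x+y)-(x'+y')|=2|q-q'|.$$
This proves uniqueness and shows that $2(x-y)$ is $4$-Lipschitz in $q$.

Finally, $g(q)-2|q|^2$ is a minimum of affine functions, and $-4y$ is a supergradient that depends continuously on $q$. Hence this concave function is differentiable with gradient $-4y$. ∎

**Lemma 3.2** (Centre Lemma). *For every $q$ there is a Delaunay cell $\sigma$ of $P$ such that*
$$|\nabla g(q)|=4\,|q-z_\sigma|\qquad\text{and}\qquad|g(q)-R_\sigma^2|\le\tfrac18|\nabla g(q)|^2 .$$

*Proof.* Take $(x,y)$ from Lemma 3.1, and put $\sigma=\operatorname{NN}_P(x)$ and $z=z_\sigma$. The orthogonal projection of $x$ to $\operatorname{Aff}(\sigma)$ is $z$, so $x-z$ is orthogonal to $y-z$. Hence
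$$|x-y|=|(x-z)+(y-z)|=2|q-z|,$$
which gives the first identity.

A minimizer $\lambda$ has $\operatorname{Var}\lambda=R_\sigma^2-|y-z|^2$, and therefore
$$g(q)=R_\sigma^2+\tfrac12|x-z|^2-\tfrac12|y-z|^2 .$$
It follows that $|g(q)-R_\sigma^2|\le\frac12|x-y|^2=\frac18|\nabla g(q)|^2$. ∎

**Lemma 3.3.** *For $b\ge0$, the inclusion $\{q\in\Omega\mid g(q)\le b\}\subset\mathcal O_{\sqrt b}(P)$ is a homotopy equivalence.*

*Proof.* Consider the compact semi-algebraic sets
$$E_2=\{(q,\lambda)\in\Omega\times\Delta^P\mid\Phi_2\le b\}\ \subset\ E_1=\{(q,\lambda)\in\mathbb R^d\times\Delta^P\mid\Phi_1\le b\}.$$
Moving $q$ linearly to $\bar\lambda$ deformation retracts both onto $\{(\bar\lambda,\lambda)\mid\operatorname{Var}\lambda\le b\}$. Thus $E_2\subset E_1$ is a homotopy equivalence.

Projection to $q$ maps $E_2$ and $E_1$ onto the two spaces in the statement. The fibres are convex, so both projections are homotopy equivalences by Smale's theorem. They commute with the inclusions. ∎

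**Lemma 3.4.** *At a point $q\in\Omega$ with $O(L)$-bit rational coordinates, $g(q)$ and $\nabla g(q)$ can be computed exactly with $L^{O(1)}$ nearest-neighbour queries in $P$ and $L^{O(1)}$ further time.*

*Proof.* The function $\psi(x')=\min_p|x'-p|^2-2|x'-q|^2$ is concave, and one query evaluates it. Let $(x,y)$ and $\lambda$ be as in Lemma 3.1. The parallelogram law gives
$$\psi(x')\le\Phi_1(x',\lambda)-2|x'-q|^2=g(q)-|x'-x|^2,$$
with equality at $x'=x$. So maximizing $\psi$ to within $\theta^2$ locates $x$ to within $\theta$. We know that $x\in2\Omega-\Omega$, and the ellipsoid method achieves this accuracy in time polynomial in $L$ and $\log(1/\theta)$ [GLS88].

Let $\pi$ be the orthogonal projection to $\operatorname{Aff}(\sigma)$, where $\sigma=\operatorname{NN}_P(x)$. Then $y=2\pi(q)-z_\sigma$, so the coordinates of $x$ are rationals with $O(L)$ bits. Continued fractions recover them from an approximation with $\theta=2^{-O(L)}$. Finally, $g(q)=\psi(x)$ and $\nabla g(q)=4(x-q)$. ∎

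### 3.2 Construction of the Mesh

Write $g_I=g_{X_I}$ and set
$$\varepsilon=\frac1{2D},\qquad h(q)=\max\Big\{\varepsilon,\ \min_I|\nabla g_I(q)|\Big\}.$$
The function $h$ is $4$-Lipschitz. Let $\eta\le1/(4\sqrt d)$ be a positive rational constant, to be fixed below.

Starting from $\Omega$, split a cube with centre $c$ and side $\ell$ into $2^d$ equal cubes whenever
$$\ell>\eta\,h(c).$$
The cubes that are generated and not split are the *leaves*.

**Lemma 3.5** (Grading Lemma). *The procedure generates $O(NL)$ cubes on $O(L)$ levels. If $q$ lies in the circumscribed ball of a leaf of side $\ell$, then $\ell\le2\eta h(q)$. Unless that leaf is $\Omega$, we also have $\eta h(q)<3\ell$.*

*Proof.* A split cube has $\ell>\eta\varepsilon$, so there are $O(L)$ levels. By the Centre Lemma, its centre is within $\ell/(4\eta)$ of the centre of one of the $N$ Delaunay cells. By packing, $O(N)$ cubes are split on each level.

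For a leaf we have $|q-c|\le\sqrt d\,\ell/2$, so
$$\ell\le\eta h(c)\le\eta h(q)+\ell/2 .$$
The centre $c'$ of its parent is one of its corners. Thus $|q-c'|\le\sqrt d\,\ell$, and $2\ell>\eta h(c')\ge\eta h(q)-\ell$. ∎

If the circumscribed balls of two leaves meet, their sides therefore differ by a factor less than $6$, and hence at most $4$. Since leaves have disjoint interiors, these balls cover each point $O(1)$ times.

We now triangulate the leaves. For $q\in\Omega$, let $\ell(q)$ be the smallest side of a leaf containing $q$. Let $F(q)$ be the relatively open face containing $q$ in the grid $\ell(q)\mathbb Z^d$. A cube of this grid contains either all of $F(q)$ or none of it, and no such cube containing $q$ is split. Hence $F(q')=F(q)$ for all $q'\in F(q)$, and these faces partition $\Omega$. On the boundary of $F(q)$ we have $\ell(\cdot)\le\ell(q)$, so that boundary is a union of faces of the partition.

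In order of increasing dimension, triangulate each face by coning its triangulated boundary from its centre. Call the resulting triangulation $T$.

The vertices of $T$ in a leaf of side $\ell$ belong to $(\ell/8)\mathbb Z^d$. Thus each leaf contains $O(1)$ simplices and vertex degrees are bounded. Up to translation and scaling, all simplices come from a finite list that depends only on $d$.

Let $\tilde g_I$ be the piecewise-linear function on $T$ that agrees with $g_I$ at the vertices. Suppose $q$ lies in a $d$-simplex $\tau$ within a leaf of side $\ell$. By Lemma 3.1, $g_I$ differs from its first-order Taylor polynomial at $q$ by $O(\ell^2)$ on $\tau$. Since there are finitely many shapes, $\tilde g_I|_\tau$ differs from that polynomial by $O(\ell^2)$ in value and $O(\ell)$ in gradient. The constants depend only on $d$. As $\ell\le2\eta h(q)$, we can fix $\eta=\eta(d)$ so that
$$|\tilde g_I(q)-g_I(q)|\le\tfrac12h(q)^2,\qquad\big|\nabla(\tilde g_I|_\tau)-\nabla g_I(q)\big|\le\tfrac12h(q).\tag{1}$$

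### 3.3 Proof that Sampling Preserves Sublevel Sets

Put $\delta=1/(2D^2)=2\varepsilon^2$. In this subsection all sublevel sets are taken in $\Omega$.

**Proposition 3.6.** *Let $b=a+\delta$ with $a\in\mathcal V$, and let $\hat g_I=\max(g_I,\tilde g_I)$. Both inclusions*
$$\{\tilde g_I\le b\}\ \supset\ \{\hat g_I\le b\}\ \subset\ \{g_I\le b\}$$
*are homotopy equivalences.*

*Proof.* Omit the subscript $I$, and define
$$U=\{|\nabla g|>\varepsilon\},\qquad W=\{\min(g,\tilde g)\le b\le\max(g,\tilde g)\}.$$

We first show that $W\subset U$. If $q\notin U$, then $h(q)=\varepsilon$. By the Centre Lemma and (1), both $g(q)$ and $\tilde g(q)$ are within $\varepsilon^2<\delta$ of the same element of $\mathcal V$. The distance from $b$ to $\mathcal V$ is at least $\delta$. So both values lie strictly on the same side of $b$, and $q\notin W$.

Now consider the flow of the Lipschitz vector field $-\nabla g(q)=4(y-q)$. It preserves the convex set $\Omega$, because $y\in\Omega$. On $U$ we have $h\le|\nabla g|$. Hence (1) gives
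$$\big\langle\nabla(\tilde g|_\tau),\nabla g(q)\big\rangle\ge\tfrac12|\nabla g(q)|^2>\tfrac12\varepsilon^2$$
for every $q\in U$ and every $d$-simplex $\tau$ containing $q$. While a trajectory is in $U$, each of $g$, $\tilde g$, and $\hat g$ therefore decreases at rate at least $\varepsilon^2/2$.

The level set at $b$ of each of these functions lies in $W$, and hence in the open set $U$. Thus their sublevel sets at $b$ are forward invariant.

A trajectory starting in $\{g\le b\}$ or $\{\tilde g\le b\}$ stays in $W$ until it reaches $\{\hat g\le b\}$, so it reaches that set in finite time. The arrival time depends continuously on the starting point, since $\hat g$ strictly decreases along the flow near its level set. Stopping the flow on arrival gives both deformation retractions. ∎

## 4 Six-Packs of Complexes of Small Width

In this section we prove the following algebraic statement. Let $K'_\bullet\subset K_\bullet$ be filtered subcomplexes of a regular cell complex with $m$ cells, each having $O(1)$ facets.

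**Proposition 4.1.** *Given an ordering of the cells of width at most $w$, the six-pack of $K'_\bullet\subset K_\bullet$ can be computed in $O(mw^{\omega-1}\log^2m)$ operations.*

### 4.1 Reduction to a Matroid Problem

Fix a degree, and write $C$, $Z$, and $B$ for chains, cycles, and boundaries. Each module in the six-pack has the form $U_r/V_r$ for increasing subspaces $V_r\subset U_r$ of the chain group:

| Module | $U$ | $V$ |
|---|---|---|
| domain | $Z(K')$ | $B(K')$ |
| codomain | $Z(K)$ | $B(K)$ |
| kernel | $C(K')\cap B(K)$ | $B(K')$ |
| image | $Z(K')+B(K)$ | $B(K)$ |
| cokernel | $Z(K)$ | $Z(K')+B(K)$ |
| relative | $C(K)\cap\partial^{-1}C(K')$ | $C(K')+B(K)$ |

In every case we can write
$$U_r=\{\alpha u\mid Au=0,\ \operatorname{supp}u\subset E_r\},\qquad V_r=\{\alpha'v\mid A'v=0,\ \operatorname{supp}v\subset F_r\}.$$
Here $E$ and $F$ consist of $O(1)$ copies of each cell. Each copy has an entry time from one of the two filtrations, and $E_r$ and $F_r$ are the copies that have entered by time $r$. The four matrices are built from blocks $0$, $\pm\mathrm{id}$, and $\pm\partial$. For example, $C(K'_r)\cap B(K_r)$ is obtained from pairs $(c',c)$ of chains in $K'_r$ and $K_r$ by setting $A(c',c)=c'-\partial c$ and $\alpha(c',c)=c'$.

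Let $M$ be the matroid on $E\sqcup F$ given by the columns of
$$\begin{pmatrix}\alpha&\alpha'\\A&0\\0&A'\end{pmatrix}.\tag{2}$$
Order $E$ and $F=\{f_1,\dots,f_p\}$ by entry time, breaking ties arbitrarily. The *greedy basis* of an ordered matroid consists of the elements not spanned by their predecessors.

For $e\in E$, let $\kappa(e)$ be the least $j\in\{0,\dots,p\}$ such that $e$ is spanned by $f_1,\dots,f_j$ together with its predecessors in $E$. Put $\kappa(e)=p+1$ if there is no such $j$. The *death time* of $e$ is the entry time of $f_{\kappa(e)}$, read as $-\infty$ if $\kappa(e)=0$ and as $\infty$ if $\kappa(e)=p+1$.

**Lemma 4.2.** *Let $G$ be the greedy basis of the columns of $A$. The barcode of $U_\bullet/V_\bullet$ consists of the non-empty intervals $[\operatorname{entry}(e),\operatorname{death}(e))$ with $e\in E\setminus G$.*

*Proof.* Restricting the top block of (2) to the kernel of the lower blocks gives
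$$\operatorname{rk}_M(E_a\cup F_b)=\operatorname{rk}A|_{E_a}+\operatorname{rk}A'|_{F_b}+\dim(U_a+V_b).$$
For $a\le b$, the map $U_a/V_a\to U_b/V_b$ therefore has rank
$$\dim(U_a+V_b)-\dim V_b=\big(\operatorname{rk}_M(E_a\cup F_b)-\operatorname{rk}_MF_b\big)-\operatorname{rk}A|_{E_a}.$$
The bracket counts the elements of $E_a$ that die after $b$. The last term counts $E_a\cap G$, whose elements never die. So the rank is the number of listed intervals containing $[a,b]$. These ranks determine the barcode. ∎

### 4.2 Computing Minors

We describe a represented matroid on a set $H$ by its space $S\subset\mathbb F^H$ of linear dependencies. To contract an element, project away its coordinate. To delete it, first require that coordinate to vanish and then project.

A *trellis of width $w$* for $S$ consists of:

- a partition of $H$ into blocks $H_1,\dots,H_l$, each of size at most $w$;
- spaces $W_0=0,W_1,\dots,W_l=0$, each of dimension at most $w$;
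- subspaces $R_i\subset W_{i-1}\times\mathbb F^{H_i}\times W_i$, given by bases.

We require that $u\in S$ if and only if there are states $\xi_i\in W_i$ with $(\xi_{i-1},u|_{H_i},\xi_i)\in R_i$ for all $i$. The trellis is *tight* if any two consecutive blocks together have more than $w$ elements.

**Lemma 4.3.** *Given a tight trellis of width $w$, one can compute a tight trellis of width $w$ for any specified minor in $O(|H|w^{\omega-1})$ operations.*

*Proof.* Perform the deletions and contractions within each $R_i$. Then scan from left to right, merging the current block with the next whenever they have at most $w$ elements together. A merge equates the shared state in two relations and projects it away. The result is tight.

There are $O(l)$ kernel and image computations, each in dimension $O(w)$. If $l\ge2$, tightness gives $l=O(|H|/w)$, which proves the bound. If $l=1$, there are no states and $|H|\le w$, so the cost is $O(|H|^\omega)\le O(|H|w^{\omega-1})$. ∎

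*Proof of Proposition 4.1.* We first construct a trellis for $M$. Rows and columns of (2) are labelled by cells, with $O(1)$ of each per cell. At a non-zero entry, the row label is the column label or one of its facets. Arrange the columns by the given ordering of the cells.

Only $O(w)$ rows have non-zero entries on both sides of any cut. Indeed, apart from $O(1)$ exceptions at the cut itself, the label of such a row is a cell before the cut with a neighbour after it, or a facet of such a cell.

Divide the columns into consecutive blocks of size $\Theta(w)$. At each cut, let the state be the vector of partial row sums in the crossing rows. Each relation is then defined by $O(w)$ equations in $O(w)$ unknowns. This yields a tight trellis of width $O(w)$ in $O(mw^{\omega-1})$ operations. The same construction applies to $A$.

Next we compute greedy bases, for an arbitrary order on a ground set $H$. Split $H$ into its earlier half $H'$ and its later half $H''$. The greedy basis is the union of the greedy bases obtained after deleting $H''$ and after contracting $H'$. By Lemma 4.3, recursion down to single elements costs $O(|H|w^{\omega-1}\log m)$. In particular, this computes $G$.

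It remains to compute $\kappa$. For $0\le i\le j\le p+1$, define the minor $M[i,j]$ as follows:

- contract all $f_t$ with $t<i$ and all $e$ with $\kappa(e)>j$;
- delete all $f_t$ with $t>j$ and all $e$ with $\kappa(e)<i$.

Thus $M[0,p+1]=M$. Suppose we have $M[i,j]$ with $i<j$, and put $t=\lfloor(i+j)/2\rfloor$.

After contracting $f_1,\dots,f_t$ in $M$ and deleting the rest of $F$, the greedy basis of $E$ is $\{e\mid\kappa(e)>t\}$. Contracting elements of a greedy basis, or deleting elements outside it, does not change which remaining elements belong to it.

Consequently, in $M[i,j]$ we may contract the elements of $F$ of index at most $t$, delete the others, and compute the greedy basis. The result is $\{e\mid t<\kappa(e)\le j\}$. This specifies $M[i,t]$ and $M[t+1,j]$ as minors of $M[i,j]$, and we recurse on both.

The recursion has $O(\log m)$ levels, and the ground sets on each level are disjoint. Its total cost is $O(mw^{\omega-1}\log^2m)$. The minors $M[i,i]$ determine $\kappa$, and Lemma 4.2 gives the barcode. ∎

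### 4.3 Planar Complexes

**Proposition 4.4.** *If $K'_\bullet\subset K_\bullet$ are filtered subcomplexes of a triangulated square with $m$ simplices, then their six-pack, except for the relative barcode in degree one, can be computed in $O(m\log^2m)$ operations.*

*Proof.* In degree zero, each subspace in the table is spanned at time $r$ by an initial segment of a list of $O(m)$ vectors of the form $v$ or $v-v'$, where $v,v'$ are vertices.

Only $C_0(K'_r)\cap B_0(K_r)$ needs explanation. It is spanned by differences of vertices of $K'_r$ in a common component of $K_r$. Run union–find on $K_\bullet$, keeping one representative vertex of $K'_r$ in every component that has one. Record a difference when two such components merge, or when a new vertex of $K'_r$ appears in one of them.

We may thus take $A$ and $A'$ to have no rows, and $M$ is a graphic matroid. Minors of graphs take linear time, so the preceding recursion costs $O(m\log^2m)$. This argument applies to any pair of filtered graphs. It also gives reduced homology, by setting a base vertex equal to zero.

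In degree one, Alexander duality identifies $H_1(K'_r)\to H_1(K_r)$, naturally in $r$, with the dual of
$$\tilde H_0(S^2\setminus K_r)\to\tilde H_0(S^2\setminus K'_r).$$
The components of each complement are those of the incidence graph on the absent simplices and the outer face. These graphs grow as $r$ decreases, so the degree-zero algorithm applies. Dualizing exchanges kernels with cokernels and preserves images.

Finally, subcomplexes of the plane have no absolute homology above degree one. Hence $H_2(K_\bullet,K'_\bullet)$ is the degree-one kernel. ∎

## 5 Encoding Linear Systems in Point Clouds

In this section we work over $\mathbb F_2$. We encode clique detection in a linear system that changes over time, and then realize that system geometrically.

### 5.1 Timed Systems

A *timed system of order $k$* is a homogeneous linear system whose variables and equations are assigned to the sites of $\{1,\dots,k\}^2$, with $O(1)$ at each site. An equation may involve only variables at its own or adjacent sites.

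Each variable and equation has an expiry time $\tau\in\{0,\dots,k^2\}$. It is *live* at time $t\in\{0,\dots,k^2-1\}$ if $t<\tau$. Let $\nu(t)$ be the dimension of the solution space of the live equations when the expired variables are set to zero.

**Lemma 5.1.** *Let $A,B$ be $k\times k$ matrices, and let $D_v=\operatorname{diag}(A_{v1},\dots,A_{vk})$. In $O(k^2)$ operations one can construct a timed system of order $k$ such that, for $t=(v-1)k+(u-1)$,*
$$\nu(t)=\begin{cases}1&\text{if }(AD_vBD_vA)_{uu}=0,\\0&\text{otherwise.}\end{cases}$$

*Proof.* We can impose an equation during any interval $[t_1,t_2)$. Give it expiry $t_2$, and add to it a new slack variable with expiry $t_1$. Before $t_1$, the equation only determines the slack variable.

Take vectors $y^0,\dots,y^5\in\mathbb F_2^k$. Represent each coordinate $y^j_i$ by copies at all sites of row $i$ and column $i$, with permanent equalities between adjacent copies. We impose
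$$y^1=Ay^0,\qquad y^3=By^2,\qquad y^5=Ay^4$$
permanently. To do so, accumulate the $i$th coordinate of each product in running sums along row $i$, adding its $j$th term at site $(i,j)$.

For fixed $v$, the corresponding times form an interval. At site $(i,v)$, place the following temporary equations:

- $y^2_i=A_{vi}y^1_i$ and $y^4_i=A_{vi}y^3_i$, throughout this interval;
- $y^0_i=0$, on the two subintervals where $u\ne i$;
- $y^5_i=0$, at the single time where $u=i$.

At time $(v-1)k+(u-1)$, every variable is determined by $y^0_u$. The only remaining condition is $(AD_vBD_vA)_{uu}\,y^0_u=0$. ∎

### 5.2 Geometric Realization

**Proposition 5.2.** *Given a timed system of order $k$, one can construct a bi-coloured set $X=X_0\cup X_1\subset\mathbb R^2$, a set $Y\subset\mathbb R^3$, and radii $a_t<b_t$, such that both maps*
$$H_1\big(\mathcal O_{a_t}(X),\mathcal O_{a_t}(X_0)\big)\to H_1\big(\mathcal O_{b_t}(X),\mathcal O_{b_t}(X_0)\big),\qquad H_1(\mathcal O_{a_t}(Y))\to H_1(\mathcal O_{b_t}(Y))$$
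*have kernel of dimension $\nu(t)$ for every $t$. Both sets have $O(k^2)$ points and $O(k^2)$ Delaunay cells. After scaling, their coordinates are integers with $O(\log k)$ bits. The construction takes $k^2(\log k)^{O(1)}$ time.*

*Proof.* We represent each variable by a closed curve and each equation by a hole. Put $\rho=1000$ and
$$a_t=0.65-\frac{t+1}{10k^2},\qquad b_t=\rho\Big(0.9+\frac t{10k^2}\Big).$$

*The curves.* Tile the plane by squares of side $\Lambda$, where $\Lambda$ is a large constant multiple of $10\rho$. Give each site a square block of $O(1)$ tiles. For every equation $e$, choose a separate tile in its block with both indices divisible by four, and let $p_e$ be its centre.

For each variable $x$, take a comb-shaped disc made of $O(1)$ tiles near its block, containing $p_e$ exactly when $x$ occurs in $e$. The unused rows and columns of tiles leave room for such a comb.

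Number the combs with boundedly many positive integers, so that combs within two tiles of each other have different numbers. Translate the boundary of a comb numbered $j$ by $(10j+\frac12)\rho\,(1,1)$, and call the resulting curve $\gamma_x$. For $\Lambda$ large enough, the following hold:

- The curves lie on the grid with vertex set $(\rho/2,\rho/2)+10\rho\mathbb Z^2$, and meet only in transversal double crossings.
- Every curve stays at least $10\rho$ away from every $p_e$.
- The curve $\gamma_x$ encloses $p_e$ exactly when $x$ occurs in $e$.

Enclose everything, with margin $10\rho$, in a square $S$ of side $O(k)$ whose corners lie in $\rho\mathbb Z^2$.

*The holes.* Start with $\rho\mathbb Z^2\cap S$. Remove each $p_e$, and move its four lattice neighbours towards it, to distance
$$\beta_e=\rho\Big(0.9+\frac{\tau(e)}{10k^2}\Big).$$
Call the resulting set $P$. Let $Q_e$ be the axis-parallel square of side $\rho$ centred on $p_e$. Every point of $S$ outside these squares is within $0.8\rho$ of $P$.

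The distance to $P$ has maximum $\beta_e$ on $Q_e$, attained at $p_e$. To see this, use symmetry and the inequality $(\beta_e-\xi)^2+\zeta^2\le\beta_e^2$ for $|\zeta|\le\xi\le\rho/2$.

Put $S_t=S\cap\mathcal O_{b_t}(P)$. Then $S\setminus S_t$ lies in the squares $Q_e$ of the live equations and contains their centres. By Alexander duality, a cycle bounds in $S_t$ exactly when it has even winding number around every point outside $S_t$. Thus, for a set $\Xi$ of variables,
$$\sum_{x\in\Xi}\gamma_x\text{ bounds in }S_t\iff\text{the indicator vector of }\Xi\text{ satisfies every live equation.}\tag{3}$$

*Sampling the curves.* Sample each $\gamma_x$ at its integer points. Choose one sample far from all corners and crossings. Move it along the curve to open a gap of length
$$1.3-\frac{\tau(x)}{5k^2}.$$
Balls of radius $a_t$ bridge this gap exactly when $x$ is live. Since $1.1\le2a_t<1.3<\sqrt2$, balls around all other consecutive samples meet, and balls around non-consecutive samples of a curve do not. We treat the crossings differently in the two dimensions.

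*The planar set.* At each crossing, choose one strand and remove from it the three samples within distance one of the crossing. The other strand keeps all its samples. Give the two exposed ends colour $0$. Give all remaining samples, and all points of $P$, colour $1$. This defines $X$.

The Čech complex at radius $a_t$ is a disjoint union of paths, cycles, and isolated points. Its first homology relative to $X_0$ has a basis consisting of the unbroken arcs between points of colour $0$ and the unbroken closed curves.

The space $\mathcal O_{b_t}(X_0)$ has one contractible component at each crossing. A class in our kernel must have zero boundary in $H_0(\mathcal O_{b_t}(X_0))$. It therefore uses both ends or neither at every crossing. Equivalently, it consists of all pieces of the curves in some set $\Xi$ of live variables.

The image of such a class comes from $\sum_{x\in\Xi}\gamma_x\in H_1(\mathcal O_{b_t}(X))$. This group injects into relative homology, since $H_1(\mathcal O_{b_t}(X_0))=0$.

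Moving points straight towards their nearest points in $S$ deformation retracts $\mathcal O_{b_t}(X)$ onto its intersection with $S$. That intersection is $S_t$, because the balls around the samples miss every $Q_e$. By (3), the kernel has dimension $\nu(t)$.

*The spatial set.* Place $P$ and the sampled curves at height zero. At each crossing, reroute one strand over the other along three sides of a vertical rectangle of length four and height two, sampled at integer points. Also add a point at height $100$ above every point of $\rho\mathbb Z^2\cap S$ that is at least $3\rho$ from all $p_e$. This defines a subset $Y$ of the box $\Pi=S\times[0,100]$.

The lifted curves of the live variables form a basis of $H_1(\mathcal O_{a_t}(Y))$. As before, $\mathcal O_{b_t}(Y)$ deformation retracts onto its intersection with $\Pi$.

Outside the squares $Q_e$, every vertical segment of $\Pi$ is fully covered, since $(0.8\rho)^2+100^2<b_t^2$. Over $Q_e$, only balls centred at height zero contribute. Vertical projection is therefore a deformation retraction onto $S_t$. It takes the lifted curves to the curves $\gamma_x$, so (3) again gives kernel dimension $\nu(t)$.

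*Sizes.* Both sets have $O(k^2)$ points, with coordinates in $(10k^2)^{-1}\mathbb Z$ of magnitude $O(k)$. The bound on Delaunay cells is automatic in the plane.

For $Y$, let $c\in\mathbb R^3$. Let $c'$ be its nearest point in $\Pi$, and let $F$ be the smallest face of $\Pi$ containing $c'$, possibly $\Pi$ itself. For $p\in\Pi$ we have
$$|p-c|^2\ge|p-c'|^2+|c'-c|^2,$$
with equality if $p\in F$. By construction, $F$ contains a point of $Y$ within distance $O(1)$ of $c'$. Hence all of $\operatorname{NN}_Y(c)$ is within that distance of $c'$.

Delaunay cells of $Y$ thus have bounded diameter. A ball of bounded radius contains $O(1)$ points of $Y$, so there are $O(k^2)$ cells. ∎

## 6 Proof of Main Results

### 6.1 Proof of Theorem A

Let $T$ be the triangulation from Section 3.2. For $r\ge0$, let $a(r)$ be the largest element of $\mathcal V$ that is at most $r^2$, and put $b(r)=a(r)+\delta$. Define $T_r(I)$ to be the full subcomplex on the vertices $v$ with $g_I(v)\le b(r)$.

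Writing $a=a(r)$ and $b=b(r)$, we have inclusions
$$T_r(I)\subset\{\tilde g_I\le b\}\supset\{\hat g_I\le b\}\subset\{g_I\le b\}\subset\mathcal O_{\sqrt b}(X_I)\supset\mathcal O_{\sqrt a}(X_I)\subset\mathcal O_r(X_I).$$
Every term increases with $r$ and $I$, so these are natural transformations. Each is a homotopy equivalence:

- The first is the standard retraction of a piecewise-linear sublevel set onto the full subcomplex spanned by its vertices.
- The second and third are covered by Proposition 3.6.
- The fourth is covered by Lemma 3.3.
- For the last two, neither $(a,b]$ nor $(a,r^2]$ meets $\mathcal V$. The three Čech complexes therefore coincide, and the nerve theorem applies.

This proves (1). Part (2) was shown in Section 3.2.

For (3), apply Corollary 2.3 to the circumscribed balls of the leaves. Assign each simplex to a leaf containing it, and order the simplices by their leaves. Each leaf receives $O(1)$ simplices, and incident simplices are assigned to intersecting leaves. The width is thus $O(m^{1-1/d})$.

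The construction evaluates $g_I$ and $\nabla g_I$ at $O(NL)$ points with $O(L)$-bit coordinates. By Lemma 3.4, this takes $\tilde O(N)$ nearest-neighbour queries. In the plane, a query takes $O(\log n)$ operations after $O(n\log n)$ preprocessing [Kir83]. For $d\ge3$, a query takes $\tilde O(n^{1-1/\lceil d/2\rceil})$ operations after $O(n^{1+\theta})$ preprocessing, for any fixed $\theta>0$ [AM93].

Finally, the squared entry radius of a vertex $v$ is the least $a\in\mathcal V$ with $a\ge g_I(v)-\delta$. Continued fractions find it in time $L^{O(1)}$. This gives the stated running time. ∎

### 6.2 Proof of Theorem B

For (1), Lemma 2.1 and Theorem A reduce the problem to two filtered subcomplexes of $T\times\operatorname{sd}\Delta^s$. The second factor has constant size. Ordering product cells by their first factor gives $O(m)$ cells, each with $O(1)$ facets, and width $O(m^{1-1/d})$.

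Proposition 4.1 then takes
$$O\big(m^{1+(1-1/d)(\omega-1)}\log^2m\big)=\tilde O\big(N^{\omega-(\omega-1)/d}\big)$$
operations. Constructing $T$ takes at most $\tilde O(N^{2-1/d})$ time, which is within this bound because $\omega\ge2$.

For (2), the mesh has $O(nL)$ simplices and takes time $\tilde O(n)$ to construct. Apply Proposition 4.4 to $T_\bullet(I)\subset T_\bullet(J)$. ∎

### 6.3 Proof of Theorem C

Let $A$ be the adjacency matrix of a simple graph on $k$ vertices. Obtain $B$ by retaining each non-zero entry of $A$ independently with probability $1/2$. For an edge $uv$, consider
$$(AD_vBD_vA)_{uu}=\sum_{i,j}A_{ui}A_{vi}B_{ij}A_{vj}A_{ju}.$$
This is the sum of the bits $B_{ij}$ over the ordered pairs $(i,j)$ that complete $uv$ to a 4-clique. It is zero if there is no such pair, and is a uniformly random bit otherwise.

Apply Lemma 5.1 and Proposition 5.2, and run the assumed algorithm on the resulting $O(k^2)$ points. The value $\nu(t)$ is the number of bars that contain $a_t$ but not $b_t$. All these values can be found by planar range counting, in time near-linear in $k^2$ and the number of bars.

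Report a 4-clique if $\nu((v-1)k+(u-1))=0$ for some edge $uv$. There are no false positives, and an existing clique is detected with probability at least $1/2$. Repeating a constant number of times gives any fixed error probability. ∎

## 7 Consequences for Computations

The table compares Theorem B with the worst-case cost of reducing the chromatic Delaunay triangulation in matrix multiplication time. We take $\omega=2.372$ and omit factors polynomial in $L$.

| Problem | Via the triangulation | Theorem B |
|---|---|---|
| $d=2$: kernel, image, and cokernel for $I\subset J$ | $n^{4.744}$ | $n$ |
| $d=2$: any six-pack | $n^{4.744}$ | $n^{1.686}$ |
| $d=3$: ordinary alpha filtration | $N^{2.372}$ | $N^{1.915}$ |
| $d=3$: any six-pack | $\lvert\operatorname{Del}(X,\mu)\rvert^{2.372}$ | $N^{1.915}$ |

A recent preprint bounds the matrix multiplication exponent over $\mathbb C$ by $9/4$ [Ope26]. For any coefficient field over which that bound holds, our exponents become arbitrarily close to $13/8$, $11/6$, and $31/16$ for $d=2,3,4$.

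Because the output is exact, it has the global stability of the offset filtration. The Delaunay cells enter the size analysis, but the subdivision rule needs only nearest-neighbour queries.

These gains are asymptotic. The constants and the powers of $L$ have not been optimized, and the algorithm has not been implemented.

## 8 Future Directions

There remains a gap between the exponent $3/2$ in Theorem C and the exponents in Theorem B, especially in $\mathbb R^3$. Our spatial instances lie in a thin slab, and a stronger reduction would presumably have to use the third dimension more fully.

We do not know whether the dependence on the bit length can be removed. Is there an exact model with $O(N)$ cells and width $O(N^{1-1/d})$ for arbitrary real coordinates?

Finally, the quadtree is refined only where some gradient $\nabla g_I$ is small, so many Delaunay centres may cause no refinement at all. A sharper analysis could lead to a running time governed by the number of nearly critical cells.
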